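\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\overline{\mathsf{Q}}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\FHC}{\mathsf{FHC}}
\newcommand{\dens}{\underline{\mathrm{dens}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Common frequently hypercyclic maps via lattices]
{Common Frequently Hypercyclic Holomorphic Maps\\ via Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

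\begin{abstract}
Guo and Xie proved that the holomorphic maps from $\C^n$ to a connected Oka
manifold which are frequently hypercyclic for every nontrivial translation form
a dense set. We give a short proof. Copies of a model map are placed at the
points of a lattice in a dyadic shell, and the pigeonhole principle shows that
every progression $b,2b,3b,\dots$ passes near them often. The resulting lower
density bound does not depend on $b$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $Y$ be a connected complex manifold, and give $\Hol(\C^n,Y)$ the
compact-open topology. Each $b\in\C^n$ acts on this space by the translation
$\T_bf(z)=f(z+b)$. A map $f$ is {\em hypercyclic} for $\T_b$, written
$f\in\HC(\T_b)$, if its orbit under $\T_b$ is dense. For $n=1$ and $Y=\C$, such
functions go back to Birkhoff~\cite{Birkhoff}. Costakis and Sambarino~\cite{CS}
proved that a generic entire function is hypercyclic for all $b\neq0$ at once,
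and Bayart and Gauthier~\cite{BGa} extended this to several variables.

A stronger notion, due to Bayart and Grivaux, asks the orbit to spend a positive
proportion of its time in each open set.

\begin{defi}[\cite{BGr}]
For $S\subset\N=\{1,2,\dots\}$, put
$\dens\,S:=\liminf_{N\to\infty}\#(S\cap[1,N])/N$. A map $f$ is
{\em frequently hypercyclic} for $\T_b$, written $f\in\FHC(\T_b)$, if
$\dens\,\{m\in\N:\T_{mb}f\in U\}>0$ for every nonempty open set
$U\subset\Hol(\C^n,Y)$.
\end{defi}

By a covering argument, Bayart~\cite{Bayart} found an entire function on $\C$
lying in $\FHC(\T_b)$ for all $b\neq0$. Guo and Xie then treated all dimensions
and a large class of targets.

\begin{defi}[cf.~\cite{F-book}]
A complex manifold $Y$ is {\em Oka} if, for every $n$ and every compact convex
$K\subset\C^n$, each $Y$-valued map holomorphic near $K$ can be approximated
uniformly on $K$ by elements of $\Hol(\C^n,Y)$.
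\end{defi}

We keep the lettering of their paper.

\medskip\noindent{\bf Theorem D} (Guo--Xie~\cite{GX}){\bf .}
{\it If $Y$ is a connected Oka manifold and $n\geqslant1$, then
$\bigcap_{b\in\C^n\setminus\{0\}}\FHC(\T_b)$ is dense in $\Hol(\C^n,Y)$.}

\medskip
Our purpose is to give a simple proof of this theorem. The argument yields the
following slightly stronger statement.

\medskip\noindent{\bf Theorem D$'$.}
{\it Let $Y$ be a connected Oka manifold and $n\geqslant1$. There is a dense set
of maps $f\in\Hol(\C^n,Y)$ such that
\begin{equation}\label{uniform}
\inf_{b\in\C^n\setminus\{0\}}\dens\,\{m\in\N:\T_{mb}f\in U\}>0
\end{equation}
for every nonempty open set $U\subset\Hol(\C^n,Y)$.}

\medskip
The proof in~\cite[Sect.~4]{GX} works in shells whose thickness does not grow
with the radius. Such a shell has to catch every direction. This calls for an
arrangement of hypercubes built face by face and layer by layer, whose
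polynomial convexity is checked by repeated separation. The shells are
positioned with a lemma on separated sets of positive lower density. A further
argument then passes from unit vectors to all $b\neq0$.

None of these steps is needed if one uses the thick shells
$2^k<\norm{z}<2^{k+1}$. There it is enough to center the hypercubes on a
{\em lattice}. Indeed, for every $b$, a fixed proportion of the multiples $mb$
lie close to the lattice. The wait for the next such multiple may be long, but
for fixed $b$ it is negligible compared with $2^k$. Moreover, a lattice is a
product, so the only polynomially convex sets we meet are products of planar
sets. The one substantial result that we quote is Forstneri\v{c}'s approximation
theorem (Theorem~\ref{oka}), on which~\cite{GX} also relies.

The individual tools are not new. Lemma~\ref{recurrence} is the classical
Dirichlet argument showing that Bohr sets are large. Approximating successively
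on hypercubes, after a continuous extension that makes Theorem~\ref{oka}
applicable, is the scheme of~\cite{GX}; see also~\cite{Birkhoff,BGa}. Sets of
positive lower density were built from arithmetic progressions in geometrically
growing intervals by Bayart and Ruzsa~\cite{BR}; see also~\cite{CGX}. What we
add is the observation that a lattice in each shell serves all $b\in\C^n$
simultaneously.

\medskip
Sect.~\ref{prep} contains two elementary lemmas, and Theorem~D$'$ is proved in
Sect.~\ref{proof}. An independent appendix gives a short proof of the slow
growth result~\cite[Theorem~A]{GX}. Theorems~B and~C of~\cite{GX} are not
discussed.

\section{\bf Preparations}\label{prep}

Identify $\C^n$ with $\R^{2n}$. Let $\norm{\cdot}$ be the maximum norm of
$\R^{2n}$, and write $\Q(a,r):=\{z:\norm{z-a}\leqslant r\}$. Fix a connected Oka
manifold $Y$ and a complete Riemannian distance $d$ on it.

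\subsection{Approximation on product sets}

\begin{thm}[\cite{F-annals}; {\cite[Theorem 5.4.4]{F-book}}]\label{oka}
Let $K\subset\C^n$ be compact and polynomially convex, and let $h:\C^n\to Y$ be
continuous, and holomorphic near $K$. Then $h$ is a uniform limit on $K$ of
elements of $\Hol(\C^n,Y)$. \qed
\end{thm}

\begin{lem}\label{patch}
Let $A\subset\R$ be a finite union of compact intervals, and let
$K_1,\dots,K_s$ be the connected components of $A^{2n}\subset\C^n$. For any
$h_1,\dots,h_s\in\Hol(\C^n,Y)$ and $\epsilon>0$, there is $f\in\Hol(\C^n,Y)$
with $d(f,h_i)<\epsilon$ on $K_i$ for every $i$.
\end{lem}

\begin{proof}
The set $A+\sqrt{-1}A\subset\C$ is a finite union of disjoint closed rectangles.
Its complement is connected, so it is polynomially convex by Runge's theorem.
Hence so is its $n$-th power $A^{2n}$.

Fix $y_0\in Y$. Since $\C^n$ is contractible and $Y$ is path connected, there
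are homotopies $H_i:\C^n\times[0,1]\to Y$ with $H_i(\cdot,0)=y_0$ and
$H_i(\cdot,1)=h_i$. Take continuous functions $\chi_i:\C^n\to[0,1]$ with
disjoint supports such that $\chi_i=1$ near $K_i$. Put $h(z):=H_i(z,\chi_i(z))$
on the support of $\chi_i$, and $h:=y_0$ elsewhere. Then $h$ is continuous and
equals $h_i$ near $K_i$, so Theorem~\ref{oka} applies.
\end{proof}

\subsection{Returns to a lattice}

\begin{lem}\label{recurrence}
Let $L,\delta>0$ and $P:=\lceil L/\delta\rceil^{2n}$. For $b\in\R^{2n}$, set
\[
E_b:=\{m\in\Z:\ \norm{mb-\lambda}\leqslant\delta\ \text{ for some }
\lambda\in L\Z^{2n}\}.
\]
There is a constant $C_b$ such that $\#(E_b\cap I)\geqslant|I|/P-C_b$ for every
bounded interval $I\subset\R$, where $|I|$ is the length of $I$.
\end{lem}

\begin{proof}
Cut the torus $\R^{2n}/L\Z^{2n}$ into $P$ hypercubes of side at most $\delta$.
For each one that contains the class of a multiple $sb$ with $s\in\Z$, pick one
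such $s$. These integers form a set $S$ with $\#S\leqslant P$. For any
$m\in\Z$, the point $mb$ lies in the same hypercube as $sb$ for some $s\in S$,
and then $m-s\in E_b$. Thus $\Z=E_b+S$, and
\[
|I|-1\leqslant\#(\Z\cap I)\leqslant\sum_{s\in S}\#\big(E_b\cap(I-s)\big)
\leqslant P\,\big(\#(E_b\cap I)+\max_{s\in S}|s|\big).\qedhere
\]
\end{proof}

\section{\bf Proof of Theorem D$'$}\label{proof}

\subsection{Plan}
It suffices to find {\em one} map $f$ satisfying~\eqref{uniform} for all $U$.
Indeed, each $\T_a$ is a homeomorphism commuting with every $\T_b$, so all
translates $\T_af$ have the same property, and by~\eqref{uniform} they form a
dense set. We first construct $f$, and then count its visits to $U$.

\subsection{The construction}
The space $\Hol(\C^n,Y)$ is second countable, being a subspace of
$\mathcal{C}(\C^n,Y)$. Let $(\psi_j)_{j\geqslant1}$ list a countable dense
subset, each element being repeated infinitely often.

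For $k\in\N$, let $j(k)$ be the integer $j\geqslant1$ with
$k\equiv2^{j-1}\pmod{2^j}$. Thus $j(k)\leqslant k$, and each value $j$ is taken
along an arithmetic progression of step $2^j$. The $k$-th shell is reserved for
$\psi_{j(k)}$, and we set
\[
\Lambda_k:=\{\lambda\in2^{j(k)}\Z^{2n}:\ 2^k<\norm{\lambda}<2^{k+1}\},
\qquad r_k:=2^{j(k)}/4.
\]

\begin{lem}\label{construct}
There is $f\in\Hol(\C^n,Y)$ such that
\[
d\big(f(\lambda+z),\psi_{j(k)}(z)\big)\leqslant2^{1-k}
\qquad(k\in\N,\ \lambda\in\Lambda_k,\ \norm{z}\leqslant r_k).
\]
\end{lem}

\begin{proof}
Let $f_1$ be a constant map. Given $f_k\in\Hol(\C^n,Y)$, write $j=j(k)$ and
$r=r_k$, and put
\[
A:=\bigcup_{t\in2^j\Z,\ |t|\leqslant2^{k+1}}[t-r,t+r],
\qquad B:=A\cup[-2^k,2^k].
\]
The components of $A^{2n}$ are the hypercubes $\Q(\lambda,r)$ with
$\lambda\in2^j\Z^{2n}$ and $\norm{\lambda}\leqslant2^{k+1}$. By
Lemma~\ref{patch}, some $h\in\Hol(\C^n,Y)$ is within $2^{-k-1}$ of
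$\psi_j(\cdot-\lambda)$ on each of them.

Since $4r=2^j$ divides $2^k$, the component of $B^{2n}$ containing the origin is
$\Q(0,2^k+r)$, and
\begin{equation}\label{shell}
\Q(\lambda,r)\subset\Q(0,2^{k+1})\setminus\Q(0,2^k+r)
\qquad(\lambda\in\Lambda_k).
\end{equation}
By Lemma~\ref{patch} again, some $f_{k+1}\in\Hol(\C^n,Y)$ is within $2^{-k-1}$
of $f_k$ on this component, and within $2^{-k-1}$ of $h$ on all the other
components of $B^{2n}$. By~\eqref{shell} and $A\subset B$, these other
components cover the hypercubes $\Q(\lambda,r)$ with $\lambda\in\Lambda_k$.
Hence
\begin{align}
d(f_{k+1},f_k)&<2^{-k}\qquad\text{on }\Q(0,2^k),\label{old}\\
d\big(f_{k+1},\psi_j(\cdot-\lambda)\big)&<2^{-k}\qquad
\text{on }\Q(\lambda,r),\quad\lambda\in\Lambda_k.\label{new}
\end{align}

By~\eqref{old} and completeness, the maps $f_k$ converge locally uniformly to
some $f\in\Hol(\C^n,Y)$, and $d(f,f_{k+1})\leqslant2^{-k}$ on $\Q(0,2^{k+1})$.
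Together with~\eqref{shell} and~\eqref{new}, this is the required estimate.
\end{proof}

\subsection{Counting the visits}
Let $f$ be given by Lemma~\ref{construct}, and let $U$ be a nonempty open set.
Choose $\psi\in U$ and $R,\epsilon>0$ such that $U$ contains every
$g\in\Hol(\C^n,Y)$ with $d(g,\psi)<3\epsilon$ on $\Q(0,R)$. By uniform
continuity, there is $\delta\in(0,1)$ with
\[
d\big(\psi(z+w),\psi(z)\big)<\epsilon
\qquad(\norm{z}\leqslant R,\ \norm{w}\leqslant\delta).
\]
Fix $j$ such that $2^j/4\geqslant R+1$ and $d(\psi_j,\psi)<\epsilon$ on
$\Q(0,R+1)$. We use Lemma~\ref{recurrence} with this $\delta$ and with $L=2^j$.
Note that $j$ and $P$ depend only on $U$.

Now let $b\neq0$. For large $N$, let $k$ be the greatest integer with $j(k)=j$
and $2^{k+1}\leqslant N\norm{b}$. Since $k\to\infty$ with $N$, we may assume
that $2^{1-k}<\epsilon$. Since $j(k+2^j)=j$, maximality gives
$N\norm{b}<2^{k+1+2^j}$. Therefore the interval
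\[
I:=\{t\in\R:\ 2^k+1\leqslant t\norm{b}\leqslant2^{k+1}-1\}\subset(0,N]
\]
has length $|I|\geqslant2^{-1-2^j}N-2/\norm{b}$.

Let $m\in E_b\cap I$, and write $mb=\lambda+w$ with $\lambda\in2^j\Z^{2n}$ and
$\norm{w}\leqslant\delta$. As $\delta<1$, we have $\lambda\in\Lambda_k$. For
$\norm{z}\leqslant R$ we have $\norm{z+w}\leqslant R+1\leqslant r_k$, so
Lemma~\ref{construct} and the choices of $j$ and $\delta$ give
\begin{align*}
d\big(\T_{mb}f(z),\psi(z)\big)
&\leqslant d\big(f(\lambda+z+w),\psi_j(z+w)\big)
+d\big(\psi_j(z+w),\psi(z+w)\big)\\
&\qquad+d\big(\psi(z+w),\psi(z)\big)<3\epsilon.
\end{align*}
Thus $\T_{mb}f\in U$ for every $m\in E_b\cap I$. By Lemma~\ref{recurrence},
\[
\#\{1\leqslant m\leqslant N:\T_{mb}f\in U\}
\geqslant\frac{2^{-1-2^j}N-2/\norm{b}}{P}-C_b.
\]
Divide by $N$ and let $N\to\infty$. The lower density in~\eqref{uniform} is at
least $2^{-1-2^j}/P$, whatever $b\neq0$ is. This proves Theorem~D$'$, and hence
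Theorem~D. \qed

\begin{rmk}
The genericity theorems of~\cite{CS,BGa} follow. For a compact set
$K\subset\C^n\setminus\{0\}$ and an open set $U$, the maps $f$ such that every
$b\in K$ admits an $m$ with $\T_{mb}f\in U$ form an open set, by compactness.
Letting $K$ run through an exhaustion and $U$ through a countable base shows
that $\bigcap_{b\neq0}\HC(\T_b)$ is a $G_\delta$ set. It is dense by Theorem~D.
\end{rmk}

\appendix
\section{\bf An alternative proof of the slow growth theorem}

Here $|\cdot|$ is the Euclidean norm, and $n,m\geqslant1$ are fixed.

\medskip\noindent{\bf Theorem A} (Guo--Xie~\cite{GX}){\bf .}
{\it Let $\phi:[0,\infty)\to(0,\infty)$ be continuous, with
$\phi(t)/t^N\to\infty$ as $t\to\infty$ for every $N$. Let $e_1,e_2,\dots$ be
unit vectors in $\C^n$. There are a Banach space $\mathbf{B}$, a continuous
linear injection $\iota:\mathbf{B}\to\Hol(\C^n,\C^m)$ with dense image, and a
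dense $G_\delta$ set $G\subset\mathbf{B}$ with the following property. For each
$f$ in $G$ of norm at most $1$, the map $\iota(f)$ satisfies
$|\iota(f)(z)|\leqslant\phi(|z|)$ on $\C^n$ and lies in $\HC(\T_{re_i})$ for all
$r>0$ and $i\geqslant1$.}

\medskip
Working in a small Banach space of entire maps is the idea of Chan and
Shapiro~\cite{ChS}. Step~1 below replaces the criterion of Desch, Schappacher
and Webb~\cite{DSW}, used in~\cite{GX}, by an explicit interpolation formula.
The conclusion of Step~2 is known~\cite{CS,CMP}; we include a proof.

\begin{proof}
The entire maps with $\norm{f}_\phi:=\sup_z|f(z)|/\phi(|z|)<\infty$ form a
Banach space containing the polynomial maps. Let $\mathbf{B}$ be the closure of
the polynomial maps in it, and let $\iota$ be the inclusion. Then $\iota$ is
continuous with dense image, and the growth bound holds on the unit ball.

Fix $a\neq0$, a linear form $\ell$ on $\C^n$ with $\ell(a)=1$, a nonempty open
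set $U\subset\Hol(\C^n,\C^m)$, and a polynomial map $q\in U$.

\smallskip\noindent
{\bf Step 1.} {\it The open set
$\{f\in\mathbf{B}:\T_{ka}f\in U\text{ for some }k\in\N\}$ is dense in
$\mathbf{B}$.}

Let $p$ be a polynomial map, and let $D\geqslant\deg p,\deg q$. By the Chinese
remainder theorem, there is $\chi\in\C[w]$ such that $w^{D+1}$ divides $\chi$
and $(w-1)^{D+1}$ divides $\chi-1$. Put
\[
f_k(z):=p(z)+\chi\big(\ell(z)/k\big)\,\big(q(z-ka)-p(z)\big).
\]
Then
\[
\T_{ka}f_k(z)=q(z)+\big(\chi(1+\ell(z)/k)-1\big)\,\big(q(z)-p(z+ka)\big).
\]
In both formulas, the last term is a polynomial map of degree at most
$D+\deg\chi$ with coefficients $O(k^{-D-1}\cdot k^D)$. So $f_k\to p$ in
$\mathbf{B}$ and $\T_{ka}f_k\to q$ locally uniformly. This proves the claim.

Let $U$ run through a countable base and $a$ through the vectors $e_i$. By
Baire's theorem, $G:=\mathbf{B}\cap\bigcap_i\HC(\T_{e_i})$ is a dense $G_\delta$
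subset of $\mathbf{B}$.

\smallskip\noindent
{\bf Step 2.} {\it If $f\in\HC(\T_a)$ and $r>0$, then $f\in\HC(\T_{ra})$.}

For $L>0$, the entire map
\[
g_L(z):=q\Big(z+\Big(\frac{L}{2\pi}\sin\frac{2\pi\ell(z)}{L}-\ell(z)\Big)a\Big)
\]
is fixed by $\T_{La}$, and $g_L\to q$ as $L\to\infty$. Fix $L$ with $g_L\in U$
and $L/r$ irrational. For each $t\in[0,r]$, the numbers $t+lr$, $l\in\N$, are
dense modulo $L$, so $\T_{(t+lr)a}\,g_L\in U$ for some $l\in\N$. By continuity
and the compactness of $[0,r]$, there is a neighborhood $V$ of $g_L$ such that
all $h\in V$ and $t\in[0,r]$ admit an $l\in\N$ with $\T_{(t+lr)a}\,h\in U$.
Choose $k\geqslant0$ with $h:=\T_{ka}f\in V$, and $t\in[0,r]$ with $k+t\in r\Z$.
For the corresponding $l$, the map $\T_{(k+t+lr)a}f$ lies in $U$ and belongs to
the orbit of $f$ under $\T_{ra}$. As $U$ was arbitrary, this orbit is dense.
\end{proof}

\end{document}
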